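\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{basicfacts}[equation]{Basic Facts}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\qgr}{qgr}

\title{Projecting a noncommutative quadric from a point}
\author{Claude}
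\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14A22, 16S38; Secondary: 14H52, 16W50}
\keywords{Noncommutative surfaces, Sklyanin algebras, noncommutative quadrics, blowing up}

\begin{document}

\begin{abstract}
Rogalski, Sierra and Stafford proved that the blowup of a smooth Van den Bergh quadric at one point is isomorphic, as a graded ring, to the blowup of a Sklyanin algebra at two points.

We give a short proof which writes the isomorphism down. It rests on the Riemann--Roch theorem for an elliptic curve and on linear algebra in degrees at most three, and it applies equally to singular quadrics.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{INTRO}

All algebras in this paper are defined over an algebraically closed field $\kk$ of characteristic zero. If $A=\kk\oplus A_1\oplus A_2\oplus\cdots$ is a noetherian graded domain, then the fractions $ab^{-1}$, with $a$ and $b\neq0$ homogeneous of equal degree, form a division ring $D(A)$, the \emph{function skewfield} of $A$. Domains with isomorphic function skewfields are called \emph{birational}. We call $A$ \emph{smooth} if the category $\qgr A$ of noetherian graded modules modulo finite dimensional ones has finite homological dimension.

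Artin's programme \cite{Ar} for classifying noncommutative projective surfaces raises the question of how birational algebras are related to each other. The first case to consider is the analogue of the classical isomorphism
\begin{equation}\label{classical}
\Bl_r(\PP^1\times\PP^1)\ \cong\ \Bl_{p,q}\PP^2 .
\end{equation}
Such an analogue is the main theorem of Rogalski, Sierra and Stafford in \cite{RSS3}, and our purpose is to give it an elementary proof.

We first describe the algebras involved. Write $B(E,\sF,\rho)$ for the twisted homogeneous coordinate ring of an elliptic curve $E$, an invertible sheaf $\sF$ and an automorphism $\rho$. A \emph{Van den Bergh quadric} $Q$ is the factor of a 4-dimensional Sklyanin algebra by a nonzero member of its pencil of central quadratic elements. The rest of the pencil provides a central element $g\in Q_2$ with $Q/gQ=B(E,\sA,\alpha)$, where $\deg\sA=4$ and $\alpha$ is a translation. We assume that $\alpha^2\ne1$. The part of $\PP^2$ is played by the 3-dimensional \emph{Sklyanin algebra} $S=S(E,\sL,\sigma)$, which has a central element $h\in S_3$ with $S/hS=B(E,\sL,\sigma)$, where $\deg \sL=3$. Up to isomorphism $S$ does not depend on $\sL$, and it is also denoted $S(E,\sigma)$.

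For $A=Q$ or $S$ and an effective divisor $\bd$ on $E$, let $A_n(\bd)$ consist of those $x\in A_n$ whose image $\ol x$ in the twisted homogeneous coordinate ring vanishes on $\bd$. Following \cite{Ro,RSS1}, the \emph{blowups} of the Veronese rings $Q^{(2)}$ and $S^{(3)}$ are the subalgebras generated by such spaces:
\[
\Bl_r(Q^{(2)})=\kk\langle Q_2(r)\rangle\subseteq Q^{(2)},\qquad
\Bl_{p,q}(S^{(3)})=\kk\langle S_3(p+q)\rangle\subseteq S^{(3)}.
\]

\begin{theorem}\label{ithm}{\rm (See Theorem~\ref{thm:main})}
Let $Q$ be a Van den Bergh quadric, smooth or not, and let $r\in E$. Let $\sigma$ be any of the translations of $E$ with $\sigma^3=\alpha^2$, and put $S=S(E,\sA(-r),\sigma)$. Then, for suitable points $p',q'\in E$, there is an isomorphism of graded algebras
\[\Bl_r(Q^{(2)})\ \cong\ \Bl_{p',q'}(S^{(3)}).\]
\end{theorem}

\begin{corollary}\label{icor}{\rm (See Corollary~\ref{cor:birational})}
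The algebras $Q$ and $S$ are birational.
\end{corollary}

When $Q$ is smooth and $|\alpha|=\infty$, the theorem is \cite[Theorem~1.2]{RSS3}. In that case \cite[Theorem~7.4]{RSS3} adds that $p'$ and $q'$ are distinct and are determined by the two lines through $r$; we prove this as well. The argument in \cite{RSS3} computes the intersection numbers of three line modules over $\Bl_r(Q^{(2)})$, contracts two of them by the noncommutative Castelnuovo criterion of \cite{RSS2}, and identifies the resulting ring by means of a recognition theorem.

The corollary is older. It was announced in \cite[Theorem~13.4.1]{StV}, and was proved by Presotto and Van den Bergh \cite{PV} for cubic Sklyanin algebras and by Presotto \cite{Pr1} for their $\mathbb Z$-algebra generalisations. These papers use Van den Bergh's theory of bimodules, together with vanishing theorems for cohomology, to embed the $\mathbb Z$-algebra of $S$ in that of the quadric. Building on them, Presotto \cite[Theorem~1.1]{Pr2} obtained the isomorphism of blowups for cubic Sklyanin algebras by studying a $\mathbb Z^2$-algebra that contains both surfaces. A much more general birational theory, based on difference operators, has been developed by Rains \cite{Ra1,Ra2}.

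Our proof is modelled on the following derivation of \eqref{classical}. Let $r$ be a point of a smooth quadric in $\PP^3$. Let $V$ be the space of linear forms vanishing at $r$, which defines the projection to $\PP^2$, and let $w\notin V$ be another linear form. The equation of the quadric can be written
\begin{equation}\label{tangent}
wy=F\qquad\text{with } y\in V \text{ and } F\in V^2,
\end{equation}
where $y=0$ is the tangent plane at $r$. Multiplication by $y$ therefore turns the quadratic forms vanishing at $r$ into cubic forms in $V$, namely those vanishing at the two points $y=F=0$ of $\PP^2$. This identifies the anticanonical linear systems of the two blowups.

The noncommutative argument has three steps. In Section~\ref{FORMS} we solve an analogue of \eqref{tangent}: the element $y$ exists because a linear map from a 3-dimensional space to a 2-dimensional space has a kernel. In Section~\ref{PROJECT} we project from $r$. Here we borrow from \cite{PV} the idea of mapping $S$ to the quadric by a homomorphism of $\mathbb Z$-algebras and then passing to function skewfields. What makes this step short is that $h$ is sent to $gy$, so that injectivity needs no cohomology. In Section~\ref{MAIN} we observe that $y$ cancels from the fractions $fh^{-1}$ with $f\in S_3(p'+q')$. Since $g$ and $h$ are central, this single calculation on generators gives the isomorphism, and we never need the relations or the Hilbert series of either blowup.

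\begin{remark}
The isomorphism is constructed using only the properties of $Q$ listed in Basic Facts~\ref{facts}(1). This is why it covers singular quadrics, an extension anticipated in \cite[Remark~1.9]{RSS3}, and automorphisms of finite order. The other results of \cite{RSS3}, namely the recognition theorem and the Cremona transform, are neither used nor reproved here.
\end{remark}

%%%%%%%%%%%%%%%%%%%
\section{Products of linear forms on a quadric}\label{FORMS}

The aim of this section is to construct the noncommutative tangent plane. We begin with our conventions and the results that we quote.

\begin{notation}
Pullback of a sheaf or a section along $\rho$ is indicated by a superscript $\rho$. Thus $B(E,\sF,\rho)=\bigoplus_{n\geq0}H^0(E,\sF_n)$, where $\sF_n=\sF\otimes\sF^\rho\otimes\cdots\otimes\sF^{\rho^{n-1}}$, and the product is $xx'=x\otimes (x')^{\rho^m}$ for $x$ of degree $m$. This ring is a domain, in which divisors of zeros satisfy
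\begin{equation}\label{div}
\dv(xx')=\dv x+\rho^{-m}(\dv x').
\end{equation}
For a homogeneous element $x$ of $Q$ or $S$ with $\ol x\ne0$, we abbreviate $\dv\ol x$ to $\dv x$. We put $\tau=\alpha^2$, identify $Q_1$ with $H^0(E,\sA)$, and write $V(\bd)=Q_1(\bd)$. A product of subspaces means the span of the products of their elements.
\end{notation}

\begin{basicfacts}\label{facts}
(1) A Van den Bergh quadric $Q$ is a noetherian domain generated by $Q_1$. It has a central element $0\ne g\in Q_2$ with $Q/gQ=B(E,\sA,\alpha)$, where $\deg\sA=4$ and $\alpha$ is a translation. See \cite{SS,LS}.

(2) Let $\deg\sL=3$ and let $\sigma$ be a translation with $\sigma^3\neq1$. The Sklyanin algebra $S=S(E,\sL,\sigma)$ is generated by $H^0(E,\sL)$ subject to the quadratic relations of $B(E,\sL,\sigma)$. It is a noetherian domain, and the natural map $S\to B(E,\sL,\sigma)$ is surjective, with kernel generated by a central element $0\ne h\in S_3$. See \cite{ATV1,ATV2}, or the summary in \cite[Section~1]{PV}.

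(3) If $\sF$ and $\sG$ are invertible sheaves on $E$ of degree at least $2$, not both of degree $2$, then the product map $H^0(E,\sF)\otimes H^0(E,\sG)\to H^0(E,\sF\otimes\sG)$ is surjective. See, for example, \cite[Lemma~3.1]{Ro}.
\end{basicfacts}

By Riemann--Roch, $\dim Q_2=9$ and $\dim S_3=10$, while $\dim V(\bd)=4-\deg\bd$ whenever $\deg\bd\leq3$. Moreover, (3) gives
\begin{equation}\label{product}
\ol{V(\bd)V(\be)}=H^0\bigl(E,\sA_2(-\bd-\alpha^{-1}\be)\bigr)
\qquad\text{if $\deg\bd,\ \deg\be\leq 2$ and $\deg\bd+\deg\be\leq3$.}
\end{equation}

The first lemma will supply the relations of $S$. It is a counterpart of \cite[Lemma~4.1]{Ro}, and for the quadrics considered in \cite{RSS3} it is implicit in Lemma~7.8 of that paper. We deduce it directly from the centrality of $g$.

\begin{lemma}\label{lem:six}
For every $t\in E$ we have $g\notin V(t)V(\alpha^{-1}t)$. Thus $x\mapsto\ol x$ is injective on $V(t)V(\alpha^{-1}t)$, and this space has dimension $6$.
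\end{lemma}

\begin{proof}
Put $s=\tau^{-1}t$. By Riemann--Roch we can choose $u\in Q_1$ with a simple zero at $s$, say $\dv u=s+\bd$, and then $w\in Q_2(\bd)$ such that $\ol w$ does not vanish at $s$. By \eqref{div}, each element of $\ol{wV(t)}$ vanishes on $\bd+s$ and so lies in $\ol{uQ_2}$. In other words,
\[wV(t)\subseteq uQ_2+gQ_1.\]
Suppose that $g\in V(t)V(\alpha^{-1}t)$. Then $wg=uf+ge$ for some $f\in Q_3$ and $e\in Q_1V(\alpha^{-1}t)$. As $Q/gQ$ is a domain, $f=gf'$ for some $f'\in Q_1$, and cancelling $g$ gives $w=uf'+e$. Both $\ol{uf'}$ and $\ol e$ vanish at $s$, which contradicts the choice of $w$. The dimension now follows from \eqref{product}.
\end{proof}

The next lemma is well known from the theory of point modules (see \cite{LS} or \cite[7.2]{RSS3}). We include a proof, since it follows quickly from the previous one.

\begin{lemma}\label{lem:point}
For every $t\in E$ we have $V(t)Q_1=Q_1V(\alpha t)=Q_2(t)$. This space has dimension $8$ and contains~$g$.
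\end{lemma}

\begin{proof}
For any $s\in E$,
\[V(s)\,V(\alpha^{-1}s+\alpha t)=V(s+t)\,V(\alpha^{-1}s).\]
Indeed, both sides lie in $V(s)V(\alpha^{-1}s)$ and they agree modulo $g$ by \eqref{product}, so Lemma~\ref{lem:six} applies. If $s\neq t$, then $Q_1=V(s)+V(t)$, and it follows that $Q_1V(\alpha^{-1}s+\alpha t)\subseteq V(t)Q_1$. The spaces $V(\alpha^{-1}s+\alpha t)$ for two different values of $s$ span $V(\alpha t)$, so $Q_1V(\alpha t)\subseteq V(t)Q_1$. In the same way $V(s+t)Q_1\subseteq Q_1V(\alpha t)$ for $s\ne\tau t$, which gives the reverse inclusion.

Since $Q_2=Q_1Q_1$, the space $Q_2/V(t)Q_1$ is therefore a quotient of $Q_1/V(t)\otimes Q_1/V(\alpha t)$ and has dimension at most one. As $V(t)Q_1$ lies in the hyperplane $Q_2(t)$, the two are equal.
\end{proof}

From now on we fix the point $r\in E$ and write
\[V_i=V(\alpha^{-i}r)\qquad\text{for } i\geq0.\]
Here is the analogue of \eqref{tangent}.

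\begin{lemma}\label{lem:tangent}
For each $i\geq 0$ there exists $0\neq y_i\in V_{i+2}$ with $Q_1y_i\subseteq V_{i+1}V_{i+2}$. These elements satisfy:
\begin{enumerate}
\item $gy_i\in Q_2(\alpha^{-i}r)\,y_i\subseteq V_iV_{i+1}V_{i+2}$;
\item $\dv y_0=r+\tau^{-1}r+p+q$ for some $p,q\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q_1=V_{i+1}\oplus\kk w$ and consider the linear map
\[V_{i+2}\longrightarrow Q_1V_{i+2}\big/V_{i+1}V_{i+2},\qquad v\mapsto wv .\]
Its source has dimension $3$, whereas its target has dimension $8-6=2$ by the last two lemmata. Take $y_i$ to be a nonzero element of the kernel.

Part (1) follows because $Q_2(\alpha^{-i}r)=V_iQ_1$. For (2), choose $x\in Q_1$ vanishing at neither $\alpha^{-1}r$ nor $\alpha^{-3}r$. Since $xy_0\in V_1V_2$, we have $\dv x+\alpha^{-1}(\dv y_0)\geq\alpha^{-1}r+\alpha^{-3}r$. Hence $\dv y_0\geq r+\tau^{-1}r$, and $\dv y_0$ has degree $4$.
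\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Projecting from a point}\label{PROJECT}

In this section we use the spaces $V_i$ to map the function skewfield of a Sklyanin algebra into $D(Q)$. As explained in the introduction, this follows the plan of \cite{PV}.

\begin{notation}\label{not:S}
Let $\sigma$ be a translation of $E$ with $\sigma^3=\tau$; one exists because the group of points of $E$ is divisible. Put $\sL=\sA(-r)$ and $S=S(E,\sL,\sigma)$.
\end{notation}

\begin{proposition}\label{prop:phi}
There are degree-preserving linear maps $\phi_i:S\to Q$, for $i\geq0$, with $\phi_i(1)=1$ and the following properties, in which $f\in S_n$ and $f'\in S$.
\begin{enumerate}
\item $\phi_i(S_1)=V_i$ and $\phi_i(ff')=\phi_i(f)\,\phi_{i+n}(f')$.
\item $\ol{\phi_i(f)}=0$ if and only if $\ol f=0$. When $\ol f\ne0$, we have $\dv\phi_0(f)=\dv f+\sum_{j=0}^{n-1}\tau^{-j}r$.
\item $V_iV_{i+1}V_{i+2}\cap gQ=\kk\,\phi_i(h)=\kk\, gy_i$.
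\item Each $\phi_i$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an origin on $E$, and let $\alpha$ and $\sigma$ be translation by $\xi$ and $\eta$ respectively, so that $3\eta=2\xi$. An invertible sheaf on $E$ is determined by its degree and by the sum, in the group $E$, of a divisor representing it. If $\lambda$ is this sum for $\sL$, then the sums for $\sL^{\sigma^i}$ and $\sA^{\alpha^i}(-\tau^{-i}r)$ are $\lambda-3i\eta$ and $\lambda-4i\xi+2i\xi$. These agree and both sheaves have degree $3$, so we may fix isomorphisms
\[\theta_i:\ \sL^{\sigma^i}\ \xrightarrow{\ \sim\ }\ \sA^{\alpha^i}(-\tau^{-i}r)\ \subseteq\ \sA^{\alpha^i}.\]
Pullback along $\alpha^i$ identifies $V_i$ with $H^0\bigl(E,\sA^{\alpha^i}(-\tau^{-i}r)\bigr)$. Hence the rule $\phi_i(x)^{\alpha^i}=\theta_i(x^{\sigma^i})$ defines a linear bijection $\phi_i:S_1\to V_i$. Extend these maps to the tensor algebra of $S_1$ by
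\[\phi_i(x_0\otimes\cdots\otimes x_{n-1})=\phi_i(x_0)\,\phi_{i+1}(x_1)\cdots\phi_{i+n-1}(x_{n-1})\ \in Q_n.\]
If $f\in S_1^{\otimes n}$ has image $\ol f\in H^0(E,\sL_n)$, then the definition of the product in the two twisted homogeneous coordinate rings gives
\begin{equation}\label{modg}
\bigl(\,\ol{\phi_i(f)}\,\bigr)^{\alpha^i}=(\theta_i\otimes\cdots\otimes\theta_{i+n-1})\bigl((\ol f)^{\sigma^i}\bigr).
\end{equation}
In particular, if $f$ is a quadratic relation of $S$, then $\phi_i(f)\in V_iV_{i+1}\cap\kk g$, which is zero by Lemma~\ref{lem:six}. This holds for all $i$, so the maps $\phi_i$ factor through $S$. Now (1) is true by construction, and (2) follows from \eqref{modg}.

By (1) we have $V_iV_{i+1}V_{i+2}=\phi_i(S_3)$, and by (2) this space meets $gQ$ in $\kk\phi_i(h)$. The intersection contains the nonzero element $gy_i$, by Lemma~\ref{lem:tangent}(1). This proves (3), and shows that $\phi_i(h)\neq0$ for every~$i$.

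Finally, a nonzero homogeneous element of $S$ has the form $h^mf$ with $\ol f\neq0$. Its image under $\phi_i$ is $\phi_i(h)\phi_{i+3}(h)\cdots\phi_{i+3m-3}(h)\,\phi_{i+3m}(f)$, a product of nonzero elements of the domain $Q$. This proves (4).
\end{proof}

The map $\phi_0$ need not be multiplicative, because of the shift of index in (1). That shift disappears when we pass to fractions.

\begin{corollary}\label{cor:Phi}
There is an injective algebra homomorphism $\Phi:D(S)\to D(Q)$ such that
\[\Phi(ab^{-1})=\phi_0(a)\,\phi_0(b)^{-1}\qquad\text{for all } n\geq 0 \text{ and } a,b\in S_n \text{ with } b\ne0.\]
\end{corollary}

\begin{proof}
The right hand side makes sense by Proposition~\ref{prop:phi}(4). It is unchanged when $(a,b)$ is replaced by $(ac,bc)$, with $c\ne0$ homogeneous, since the factor $\phi_n(c)$ cancels. By the Ore condition, any two expressions for the same fraction have a common expansion of this kind, so $\Phi$ is well defined.

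The Ore condition also allows us to write any two nonzero elements of $D(S)$ in the form $ac^{-1}$ and $bc^{-1}$, which shows that $\Phi$ is linear, or in the form $ab^{-1}$ and $bc^{-1}$, which shows that $\Phi$ is multiplicative. It is injective because $D(S)$ is a division ring and $\Phi(1)=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Identifying the two blowups}\label{MAIN}

We can now prove Theorem~\ref{ithm} in a more precise form. Keep Notation~\ref{not:S}. Put $y=y_0$, and use Proposition~\ref{prop:phi}(3) to scale it so that $\phi_0(h)=gy$. As in Lemma~\ref{lem:tangent}(2), define $p,q\in E$ by
\[\dv y=r+\tau^{-1}r+p+q.\]

To compare these points with those of \cite{RSS3}, and for no other purpose, we recall the rulings of a smooth quadric. A \emph{line module} is a cyclic graded module $L=\bigoplus_{n\geq0}L_n$ with $\dim L_n=n+1$. If $Q$ is smooth and $|\alpha|=\infty$, then there are exactly two points $s\in E$ for which $Q/V(r+s)Q$ is a line module; see \cite[(10.3) and Theorem~10.2]{SV}. (That paper uses left modules, which is immaterial since $Q\cong Q^{\mathrm{op}}$.)

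\begin{theorem}\label{thm:main}
Let $Q$ be a Van den Bergh quadric and $r\in E$, and let $S$, $y$, $p$ and $q$ be as above.
\begin{enumerate}
\item There is an isomorphism of graded algebras
\[\Bl_{\tau^{-1}p,\,\tau^{-1}q}(S^{(3)})\ \xrightarrow{\ \sim\ }\ \Bl_r(Q^{(2)})\]
that sends each generator $f\in S_3(\tau^{-1}p+\tau^{-1}q)$ to $\phi_0(f)y^{-1}$.
\item If $Q/V(r+s)Q$ is a line module, then $s\in\{p,q\}$. Hence, if $Q$ is smooth and $|\alpha|=\infty$, then $p\neq q$, and these are the two points $s$ for which $Q/V(r+s)Q$ is a line module.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $\bd=\tau^{-1}p+\tau^{-1}q$. We claim that
\begin{equation}\label{key}
\phi_0\bigl(S_3(\bd)\bigr)=Q_2(r)\,y .
\end{equation}
Let $x\in Q_2(r)$. By Lemma~\ref{lem:tangent}(1), $xy=\phi_0(f)$ for some $f\in S_3$. If $\ol f=0$, then certainly $f\in S_3(\bd)$. Otherwise, Proposition~\ref{prop:phi}(2) and \eqref{div} give
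\[\dv f+r+\tau^{-1}r+\tau^{-2}r\ =\ \dv(xy)\ =\ \dv x+\tau^{-1}r+\tau^{-2}r+\bd .\]
Since $\dv x\geq r$, we again have $f\in S_3(\bd)$. So the right hand side of \eqref{key} is contained in the left. Both have dimension $8$, which proves the claim.

Because $h$ and $g$ are central, $S^{(3)}$ and $Q^{(2)}$ are graded subalgebras of the ordinary Laurent polynomial rings $D(S)[h^{\pm1}]$ and $D(Q)[g^{\pm1}]$. Extend the map of Corollary~\ref{cor:Phi} to an injective graded homomorphism
\[\Phi:\ D(S)[h^{\pm1}]\longrightarrow D(Q)[g^{\pm1}],\qquad h\mapsto g.\]
For $f\in S_3$ we have
\[\Phi(f)=\Phi(fh^{-1})\,g=\phi_0(f)\,(gy)^{-1}g=\phi_0(f)\,y^{-1}.\]
By \eqref{key}, $\Phi$ therefore maps $S_3(\bd)$ onto $Q_2(r)$, and so it restricts to an isomorphism between the algebras that these spaces generate.

(2) By hypothesis $\dim V(r+s)Q_1=9-3=6$. Its image modulo $g$ also has dimension $6$, by \eqref{product}, so $x\mapsto\ol x$ is injective on $V(r+s)Q_1$. Choose $0\ne y'\in V(r+\tau^{-1}r+s)$. Both $y'Q_1$ and $V(r+s)V_1$ lie in $V(r+s)Q_1$, and by \eqref{product}
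\[\ol{y'Q_1}\ \subseteq\ H^0\bigl(E,\sA_2(-r-s-\tau^{-1}r)\bigr)\ =\ \ol{V(r+s)V_1}.\]
Thus $y'Q_1\subseteq V(r+s)V_1\subseteq V_0V_1$. As $g\in Q_1V_2$ by Lemma~\ref{lem:point}, we obtain $gy'\in V_0V_1V_2$. Proposition~\ref{prop:phi}(3) now shows that $y'\in\kk y$, and comparing divisors gives $s\in\{p,q\}$.
\end{proof}

\begin{corollary}\label{cor:birational}
The homomorphism $\Phi:D(S)\to D(Q)$ is an isomorphism.
\end{corollary}

\begin{proof}
The image of $\Phi$ is a division ring $D'$, and it contains $Q_2(r)g^{-1}$ by the proof of the theorem. Fix nonzero elements $u\in V(r)$ and $v\in V(\alpha r)$. For any $x,x'\in Q_1$, the products $xv$, $uv$ and $ux'$ lie in $Q_2(r)$, so
\[xx'g^{-1}=(xvg^{-1})\,(uvg^{-1})^{-1}\,(ux'g^{-1})\in D'.\]
Hence $D'$ contains $(Q_2g^{-1})^n=Q_{2n}g^{-n}$ for all $n\geq0$. Every element of $D(Q)$ is a fraction of two elements of the same even degree, and so $D'=D(Q)$.
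\end{proof}

%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{ATV2}

\bibitem[Ar]{Ar}
M.~Artin, \emph{Some problems on three-dimensional graded domains}, Representation theory and algebraic geometry, London Math. Soc. Lecture Note Ser., vol.~238, Cambridge Univ. Press, 1997, pp.~1--19.

\bibitem[ATV1]{ATV1}
M.~Artin, J.~Tate, and M.~Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol.~I, Progr. Math., vol.~86, Birkh\"auser, 1990, pp.~33--85.

\bibitem[ATV2]{ATV2}
M.~Artin, J.~Tate, and M.~Van den Bergh, \emph{Modules over regular algebras of dimension $3$}, Invent. Math. \textbf{106} (1991), 335--388.

\bibitem[LS]{LS}
T.~Levasseur and S.~P. Smith, \emph{Modules over the $4$-dimensional Sklyanin algebra}, Bull. Soc. Math. France \textbf{121} (1993), 35--90.

\bibitem[Pr1]{Pr1}
D.~Presotto, \emph{Symmetric noncommutative birational transformations}, J. Noncommut. Geom. \textbf{12} (2018), 733--778.

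\bibitem[Pr2]{Pr2}
D.~Presotto, \emph{$\mathbb Z^2$-algebras as noncommutative blow-ups}, arXiv:1701.00413.

\bibitem[PV]{PV}
D.~Presotto and M.~Van den Bergh, \emph{Noncommutative versions of some classical birational transformations}, J. Noncommut. Geom. \textbf{10} (2016), 221--244.

\bibitem[Ra1]{Ra1}
E.~M. Rains, \emph{The noncommutative geometry of elliptic difference equations}, arXiv:1607.08876.

\bibitem[Ra2]{Ra2}
E.~M. Rains, \emph{The birational geometry of noncommutative surfaces}, arXiv:1907.11301.

\bibitem[Ro]{Ro}
D.~Rogalski, \emph{Blowup subalgebras of the Sklyanin algebra}, Adv. Math. \textbf{226} (2011), 1433--1473.

\bibitem[RSS1]{RSS1}
D.~Rogalski, S.~J. Sierra, and J.~T. Stafford, \emph{Noncommutative blowups of elliptic algebras}, Algebr. Represent. Theory \textbf{18} (2015), 491--529.

\bibitem[RSS2]{RSS2}
D.~Rogalski, S.~J. Sierra, and J.~T. Stafford, \emph{Ring-theoretic blowing down: I}, J. Noncommut. Geom. \textbf{11} (2017), 1465--1520.

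\bibitem[RSS3]{RSS3}
D.~Rogalski, S.~J. Sierra, and J.~T. Stafford, \emph{Ring-theoretic blowing down II: Birational transformations}, J. Noncommut. Geom. \textbf{17} (2023), 1045--1097. Statement numbers refer to arXiv:2107.01991.

\bibitem[SS]{SS}
S.~P. Smith and J.~T. Stafford, \emph{Regularity of the four dimensional Sklyanin algebra}, Compositio Math. \textbf{83} (1992), 259--289.

\bibitem[SV]{SV}
S.~P. Smith and M.~Van den Bergh, \emph{Noncommutative quadric surfaces}, J. Noncommut. Geom. \textbf{7} (2013), 817--856.

\bibitem[StV]{StV}
J.~T. Stafford and M.~Van den Bergh, \emph{Noncommutative curves and noncommutative surfaces}, Bull. Amer. Math. Soc. \textbf{38} (2001), 171--216.

\end{thebibliography}

\end{document}
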